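\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[bookmarks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\diff}{\mathrm d}
\newcommand{\del}{\partial}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Toric anti-self-dual Einstein metrics via a normal form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Fine's theorem, which identifies the Einstein metrics of non-zero scalar curvature within the Donaldson--Fine classification of toric anti-self-dual conformal classes. When the contact structure on twistor space is pulled back by the group action, it always becomes the kernel of the same one-form, $\diff z+\diff x+z^2\diff y$. Fine's conditions are read off from the three coefficients of this form, and when they hold the form descends to the Darboux form on twistor space.
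\end{abstract}

\maketitle

\section{Introduction}

Twistor theory encodes an anti-self-dual four-manifold in a complex three-fold, and two commuting conformal Killing fields give a local action of $\C^2$ on that three-fold. Donaldson and Fine \cite{DF} used this action to show that the germ of such a \emph{toric} conformal class, at a generic point, is described by two holomorphic germs at $0\in\C$:
\begin{itemize}
\item an involution $\tau$ with $\tau(0)=0$ and $\tau'(0)=-1$;
\item a map $\phi$ to $\C^2$ with $\phi\circ\tau=-\phi$, for which $\phi'(0)$ and $\overline{\phi'(0)}$ span $\C^2$.
\end{itemize}
Fine \cite[Theorem 3.9]{F} then proved that the class contains an invariant Einstein metric of non-zero scalar curvature exactly when:
\begin{itemize}
\item $\tau(z)=-z$;
\item in a suitable basis of the Killing fields,
\begin{equation}\label{ode}
(z^2+1)\phi_1'(z)+i(z^2-1)\phi_2'(z)=2.
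\end{equation}
\end{itemize}

We give a simpler proof of this result (Theorem \ref{main}). The Einstein metric corresponds to an invariant contact structure on twistor space, and we pull this back to the product of a twistor line and the group. There the contact condition forces it to be the kernel of
\[
\diff z+\diff x+z^2\diff y,
\]
whatever $\tau$ and $\phi$ may be. Twistor space is the quotient of the product by an involution built from $\tau$ and $\phi$, and the two conditions above say that the involution preserves this form.

The closest earlier work is Fine's own proof. For necessity, he identifies Killing fields with sections of $K^{-1/2}$ by means of contact Hamiltonians, and appeals to the classification of the invariant sections in \cite[\S3.5]{DF} to exclude a common zero. This gives a double cover, which determines $\tau$, and a matrix calculation then yields \eqref{ode}. For sufficiency, he pushes a pair of vector fields down to twistor space, examines their bracket and computes the canonical divisor. The plane field we use on the product, with its quadratic coefficients, is the one in that second half \cite[Proposition 3.8]{F}, where it is also noted that the bracket vanishes at $z=0,\infty$. What is new here is to run this observation backwards, so that it determines the plane field at the outset. Neither half then needs contact Hamiltonians, the classification of invariant sections or the canonical divisor. We quote only Ward's correspondence and the construction which defines the class of $(\tau,\phi)$, both of which Fine's proof also uses.

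The metrics themselves were first classified by Calderbank and Pedersen \cite{CP}, by differential-geometric methods building on Joyce \cite{J}; the two classifications are compared in \cite[\S4]{F}. Writing a twistorial contact form as a quadratic in the fibre coordinate, and describing toric examples in Darboux charts, are standard devices; see for instance \cite[\S\S2.1--2.2]{APSV}. The one-form displayed above is, up to a linear change of variables, Martinet's model \cite{M} for the simplest degeneration of a contact structure. His theorem is not needed here.

\section{Review of the twistor theory}

We work with germs at a point of an anti-self-dual four-manifold $M$, so $M$ is a ball which may be shrunk at will. Its twistor space $Z$ \cite{AHS} is then simply connected and has no non-constant holomorphic functions. Write $K$ for the canonical bundle of $Z$, $\gamma$ for the real structure and $L$ for the twistor line over the chosen point. An object preserved by $\gamma$ is called \emph{real}.

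We assume that $M$ has two commuting conformal Killing fields $X_1,X_2$, whose holomorphic lifts generate a free local action of $\C^2$ near $L$. This is the generic situation classified in \cite{DF}. A \emph{basis} always means a basis of the real span of $X_1,X_2$, and $v_1,v_2$ denote the corresponding coordinates on $\C^2$.

\subsection{Einstein metrics as contact structures}

\begin{theorem}[Ward \cite{W}; see also \cite{B,H}]\label{ward}
Einstein metrics in the conformal class correspond naturally to real holomorphic sections $\theta$ of $T^*Z\otimes K^{-1/2}$, taken up to sign, whose kernels are transverse to the real twistor lines. Proportional sections give proportional metrics. The function $\theta\wedge\diff\theta$ is constant, and is zero if and only if the scalar curvature is zero.
\end{theorem}

It is convenient to keep only the kernel. Call a holomorphic plane field $E\subset TZ$, defined near $L$, \emph{admissible} if it is contact, real, $\C^2$-invariant and transverse to $L$.

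\begin{lemma}\label{admissible}
There is an invariant Einstein representative of non-zero scalar curvature if and only if there is an admissible plane field.
\end{lemma}

\begin{proof}
Given the metric, take $E=\ker\theta$. Given $E$, shrink $M$ so that $E$ is transverse to every real twistor line, and let $\theta\colon TZ\to N=TZ/E$ be the projection. Then $\theta\wedge\diff\theta$ trivialises $K\otimes N^2$, so $N\cong K^{-1/2}$, square roots being unique on a simply connected manifold. Viewed as a section of $T^*Z\otimes K^{-1/2}$, the form $\theta$ is determined by $E$ up to a constant factor. As $E$ is real, we may take $\theta$ real, and Theorem \ref{ward} gives an Einstein metric of non-zero scalar curvature. As $E$ is invariant, the flows of the $X_j$ are homotheties of this metric. They preserve the non-zero scalar curvature, so they are isometries.
\end{proof}

\subsection{The twistor space of a pair $(\tau,\phi)$}\label{model}

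We recall how $(\tau,\phi)$ describes $Z$, following \cite[\S\S3.2--3.4]{DF}. The orbits are tangent to $L$ at two antipodal points. Throughout, $z$ is a global coordinate on $L$ in which these points are $0,\infty$ and $\gamma(z)=-1/\bar z$. Let $U$ be a small ball about $0\in\C^2$ and put
\[
\Phi\colon L\times U\to Z,\qquad \Phi(z,v)=v\cdot z .
\]
This map carries translation in $v$ to the action, and carries the map $(z,v)\mapsto(-1/\bar z,\bar v)$, also written $\gamma$, to the real structure.

Near $L$, the space $Z$ is glued from three pieces,
\[
Z_0=\Phi(D\times U),\qquad Z_\Omega=\Phi(\Omega\times U),\qquad Z_\infty=\gamma(Z_0).
\]
Here $D$ is a small $\tau$-invariant disc about $0$, and $\Omega\subset L\setminus\{0,\infty\}$ is a $\gamma$-invariant annulus with $L=D\cup\Omega\cup\gamma(D)$. The pieces are as follows.
\begin{itemize}
\item $\Phi$ maps $\Omega\times U$ biholomorphically onto $Z_\Omega$.
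\item $Z_0$ is obtained from $D\times U$ by identifying points related by
\[
\sigma(z,v)=\bigl(\tau(z),\,v+\phi(z)\bigr).
\]
If $t$ is a coordinate on $D$ with $t\circ\tau=-t$, then $\bigl(t^2,\,v+\tfrac12\phi\bigr)$ is a holomorphic chart on $Z_0$.
\end{itemize}
The piece $Z_\Omega$ is attached to the other two by $\Phi$, over $\Omega\cap D$ and $\Omega\cap\gamma(D)$. In particular, the Jacobian of $\Phi$ vanishes exactly where $z=0$ or $z=\infty$.

We have taken the sign of $\phi$ from the gluing construction in \cite{DF,F}. The opposite convention amounts to replacing each $X_j$ by $-X_j$, which does not affect the theorem.

\section{The Einstein condition}

Given a basis, set
\[
x=v_1-iv_2,\qquad y=v_1+iv_2,\qquad \alpha=\diff z+\diff x+z^2\diff y .
\]
The $x$- and $y$-components of $\phi$ are $f=\phi_1-i\phi_2$ and $h=\phi_1+i\phi_2$. In these terms \eqref{ode} reads
\begin{equation}\label{ode2}
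f'+z^2h'=2 .
\end{equation}

\subsection{A normal form for invariant contact structures}

\begin{lemma}\label{normal}
If $E$ is admissible, then there is a basis in which the pull-back $(\diff\Phi)^{-1}(E)$ equals $\ker\alpha$ on $\C\times U$.
\end{lemma}

\begin{proof}
By invariance, $E$ is transverse to every curve $v\cdot L$. So its pull-back is a holomorphic plane field on all of $L\times U$, transverse to the first factor and invariant under translation. It is therefore the graph of a linear map from $\C^2$ to the holomorphic vector fields on $L$. These vector fields are quadratic in $z$, so on $\C\times U$ the pull-back is the kernel of
\[
\beta=\diff z+A+zB+z^2C,
\]
where $A,B,C$ are constant linear combinations of $\diff v_1,\diff v_2$. Writing $\bar A,\bar B,\bar C$ for the combinations with conjugate coefficients, we have
\begin{align}
z^2\,\overline{\gamma^*\beta}&=\diff z+\bar C-z\bar B+z^2\bar A,\label{real}\\
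\beta\wedge\diff\beta&=-\diff z\wedge\bigl(A\wedge B+2z\,A\wedge C+z^2B\wedge C\bigr).\label{contact}
\end{align}
Since $E$ is real, \eqref{real} gives $C=\bar A$ and $\bar B=-B$.

Locally, $\beta$ is a nowhere-zero multiple of the pull-back of a contact form. Hence \eqref{contact} vanishes exactly where the Jacobian of $\Phi$ does, namely at $z=0$. This gives $A\wedge B=0$ and, on conjugating, $B\wedge C=0$. As \eqref{contact} is not identically zero, $A\wedge C\neq0$. Thus $B$ is a multiple of each of the independent forms $A$ and $C$, and so $B=0$.

Finally, $A\wedge\bar A\neq0$ means that the real and imaginary parts of $A$ are independent. So there is a basis in which $A=\diff v_1-i\,\diff v_2=\diff x$. Then $C=\diff y$ and $\beta=\alpha$.
\end{proof}

\subsection{From the contact structure to the conditions on $(\tau,\phi)$}

\begin{proposition}\label{necessary}
If there is an admissible plane field, then $\tau(z)=-z$ and \eqref{ode} holds in some basis.
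\end{proposition}

\begin{proof}
Use the basis of Lemma \ref{normal}. Since $\Phi\circ\sigma=\Phi$ near $(0,0)$, the map $\sigma$ preserves $\ker\alpha$ there. Hence
\[
\sigma^*\alpha=\bigl(\tau'+f'+\tau(z)^2h'\bigr)\diff z+\diff x+\tau(z)^2\diff y
\]
is a multiple of $\alpha$. The coefficient of $\diff x$ shows that it equals $\alpha$. The coefficient of $\diff y$ gives $\tau(z)^2=z^2$, so $\tau(z)=-z$ because $\tau'(0)=-1$. The coefficient of $\diff z$ now gives \eqref{ode2}.
\end{proof}

\subsection{From the conditions on $(\tau,\phi)$ to the contact structure}

\begin{proposition}\label{sufficient}
If $\tau(z)=-z$ and \eqref{ode} holds in some basis, then there is an admissible plane field.
\end{proposition}

\begin{proof}
By \S\ref{model}, the functions $w=z^2$, $\xi=x+\tfrac12f$ and $\eta=y+\tfrac12h$ are coordinates on $Z_0$. By \eqref{ode2},
\begin{equation}\label{darboux}
\Phi^*(\diff\xi+w\,\diff\eta)=\tfrac12(f'+z^2h')\,\diff z+\diff x+z^2\diff y=\alpha .
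\end{equation}
Define $E$ to be $\ker(\diff\xi+w\,\diff\eta)$ on $Z_0$, the image of this under $\gamma$ on $Z_\infty$, and $\ker\alpha$ on $Z_\Omega\cong\Omega\times U$. By \eqref{real}, $\ker\alpha$ is real. Together with \eqref{darboux}, this shows that the definitions agree on the overlaps and that $E$ is real.

The remaining properties therefore need only be checked on $Z_0$ and $Z_\Omega$. The plane field is contact because $\diff\xi+w\,\diff\eta$ is the Darboux form, and $\alpha\wedge\diff\alpha=-2z\,\diff z\wedge\diff x\wedge\diff y$ has no zeros over $\Omega$. It is invariant because the action translates $(\xi,\eta)$ on $Z_0$ and $(x,y)$ on $Z_\Omega$. It is transverse to $L$ because $\alpha(\del_z)=1$.
\end{proof}

Lemma \ref{admissible} and Propositions \ref{necessary} and \ref{sufficient} together prove the theorem.

\begin{theorem}[Fine \cite{F}]\label{main}
For any pair $(\tau,\phi)$, the associated toric anti-self-dual conformal class contains an invariant Einstein metric of non-zero scalar curvature if and only if both of the following hold:
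\begin{itemize}
\item $\tau(z)=-z$ in the global coordinate $z$ on $L$;
\item for some basis of the Killing fields,
\[
(z^2+1)\phi_1'(z)+i(z^2-1)\phi_2'(z)=2 .
\]
\end{itemize}
\end{theorem}

Equation \eqref{ode2} also displays the single odd function on which these metrics depend. One may choose any odd holomorphic germ $h$, and then $f(z)=2z-\int_0^z s^2h'(s)\,\diff s$. In the coordinates $(x,y)$, the vectors $\phi'(0)$ and $\overline{\phi'(0)}$ are $(2,h'(0))$ and $(\overline{h'(0)},2)$, so the only constraint is $|h'(0)|\neq2$. This is the condition $|\phi_1'(0)-1|\neq1$ of \cite{F}.

\begin{remark*}
Non-zero scalar curvature is a standing assumption in \cite[\S3]{F}, although it is not repeated in the statement of the theorem there. It cannot be dropped. Take $\tau(z)=-z$ and $\phi=(2\arctan z,\ i\sin z)$, and consider
\[
\beta=\diff z+(1+z^2)\,\diff v_1,\qquad \nu=z\,\diff z\wedge\diff v_1\wedge\diff v_2 .
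\]
In the chart $(w,u)=(z^2,v+\frac12\phi)$ these are $(1+w)\,\diff u_1$ and $\frac12\diff w\wedge\diff u_1\wedge\diff u_2$. So they are holomorphic and nowhere zero on $Z_0\cup Z_\Omega$. Applying $\gamma$, the same holds for $z^{-2}\beta$ and $z^{-4}\nu$ on $Z_\infty$. Hence $\theta=\beta\otimes\nu^{-1/2}$ is an invariant holomorphic section of $T^*Z\otimes K^{-1/2}$. Its kernel is real and transverse to $L$, and $\theta\wedge\diff\theta=0$. By Theorem \ref{ward}, a constant multiple of $\theta$ defines an invariant Ricci-flat metric. However, \eqref{ode} fails in every basis, since it would make $\cos z$ a rational function.
\end{remark*}

\begin{thebibliography}{10}

\bibitem{APSV}
S.~Alexandrov, B.~Pioline, F.~Saueressig and S.~Vandoren,
\emph{D-instantons and twistors},
J. High Energy Phys. 03 (2009), 044; arXiv:0812.4219.

\bibitem{AHS}
M.~F. Atiyah, N.~J. Hitchin and I.~M. Singer,
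\emph{Self-duality in four-dimensional Riemannian geometry},
Proc. Roy. Soc. London Ser. A \textbf{362} (1978), 425--461.

\bibitem{B}
A.~L. Besse, \emph{Einstein Manifolds}, Springer, 1987, Chapter 13.

\bibitem{CP}
D.~M.~J. Calderbank and H.~Pedersen,
\emph{Selfdual Einstein metrics with torus symmetry},
J. Differential Geom. \textbf{60} (2002), 485--521.

\bibitem{DF}
S.~K. Donaldson and J.~Fine,
\emph{Toric anti-self-dual 4-manifolds via complex geometry},
Math. Ann. \textbf{336} (2006), 281--309; arXiv:math/0602423.

\bibitem{F}
J.~Fine,
\emph{Toric anti-self-dual Einstein metrics via complex geometry},
Math. Ann. \textbf{340} (2008), 143--157; arXiv:math/0609487.
Numbering refers to the arXiv version.

\bibitem{H}
N.~J. Hitchin,
\emph{Twistor spaces, Einstein metrics and isomonodromic deformations},
J. Differential Geom. \textbf{42} (1995), 30--112.

\bibitem{J}
D.~D. Joyce,
\emph{Explicit construction of self-dual 4-manifolds},
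Duke Math. J. \textbf{77} (1995), 519--552.

\bibitem{M}
J.~Martinet,
\emph{Sur les singularit\'es des formes diff\'erentielles},
Ann. Inst. Fourier \textbf{20} (1970), no.~1, 95--178.

\bibitem{W}
R.~S. Ward,
\emph{Self-dual space-times with cosmological constant},
Comm. Math. Phys. \textbf{78} (1980), 1--17.

\end{thebibliography}

\end{document}
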